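\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{A Short Proof of Pebody's Coupling Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a prime power $p$, the polynomial method of Croot, Lev and Pach, as
developed by Ellenberg and Gijswijt and by Blasiak et al., bounds the size of
a tri-coloured sum-free set in $\Z_p^n$ by $C\theta_p^n$, with an explicit
$\theta_p<p$.

Kleinberg, Sawin and Speyer showed that $\theta_p$ cannot be lowered. Their
construction relies on a theorem of Pebody: three decreasing distributions on
$\{0,1,\ldots,p-1\}$ whose means add up to $p-1$ can be coupled so that their
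sum is constant.

This note proves Pebody's theorem using a separating hyperplane and one
shuffle of a deck of cards. The proof needs no induction or case analysis, and
it applies unchanged to any number of distributions. The marginal theorem of
Lov\'asz and Sauermann and the theorem of Wang and Wang on monotone densities
each follow in a few lines.
\end{abstract}

\section{Introduction and Definitions}

A family of triples $(a_i,b_i,c_i)$ of elements of an abelian group is a
\emph{tri-coloured sum-free set} if the equation $a_i+b_j+c_k=0$ holds exactly
when $i=j=k$. For an integer $p\ge2$, put
\[
\theta_p=\min_{\beta>0}\frac{1+\beta+\cdots+\beta^{p-1}}{\beta^{(p-1)/3}}.
\]
Extending the work of Croot, Lev and Pach~\cite{CLP} and of Ellenberg and
Gijswijt~\cite{EG} on progression-free sets, Blasiak et al.~\cite{BCC}
obtained the following upper bound.

\begin{thm}
If $p$ is a prime power, then every tri-coloured sum-free set in $\Z_p^n$ has
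size $O(\theta_p^n)$.
\end{thm}

Kleinberg, Sawin and Speyer~\cite{KSS} matched it up to a subexponential
factor.

\begin{thm}\label{T:KSS}
For every $p\ge2$, the group $\Z_p^n$ contains a tri-coloured sum-free set of
size at least $\theta_p^ne^{-O_p(\sqrt n)}$.
\end{thm}

Behind Theorem~\ref{T:KSS} lies a question about couplings. Write
$[p]=\{0,1,\ldots,p-1\}$. Following Pebody~\cite{Pebody}, we call a
probability distribution $\pi$ on $[p]$ \emph{decreasing} if
$\pi(0)\ge\cdots\ge\pi(p-1)$. We call distributions $\pi_1,\ldots,\pi_k$
\emph{compatible} if they are the distributions of random variables
$X_1,\ldots,X_k$ whose sum is constant.

For $p\ge2$ and $k\ge3$, let $\psi_{p,k}$ be the distribution on $[p]$
proportional to $\rho^x$, where $\rho>0$ is chosen to make the mean $(p-1)/k$.
The mean increases strictly with $\rho$ and equals $(p-1)/2$ at $\rho=1$, so
$\rho<1$. Kleinberg, Sawin and Speyer needed three copies of $\psi_{p,3}$ to
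be compatible, and they left this as a conjecture in an early version of their
paper. Pebody~\cite[Theorem 4]{Pebody} settled it by proving the case $k=3$ of
the following statement, which is the subject of this note.

\begin{thm}\label{T:main}
Let $p\ge1$ and $k\ge2$. If $\pi_1,\ldots,\pi_k$ are decreasing distributions
on $[p]$ whose means add up to $p-1$, then they are compatible.
\end{thm}

Pebody's proof decomposes the three distributions into simple ones, runs an
induction on $p$ driven by a tail inequality, and constructs a separate
coupling for the family that the induction misses. Independently,
Norin~\cite{Norin} proved the conjecture by an explicit construction for
$\psi_{p,3}$. Lov\'asz and Sauermann~\cite{LS} treated $\psi_{p,k}$ for every
$k\ge3$, and remarked that an argument as short as Pebody's seemed hard to
find for $k>3$.

In probability theory, compatibility is known as \emph{joint mixability}. The
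continuous analogue of Theorem~\ref{T:main} is due to Wang and Wang~\cite{WW};
see also Zimin~\cite{Zimin}. Joint mixability has a standard dual formulation,
going back to Strassen~\cite{Strassen}. R.~Wang~\cite[Section 2.2]{Wang}
recorded it, observed that it was unclear how to obtain new results from it,
and asked for proofs of the main mixability theorems that avoid combinatorial
induction.

We work with this dual formulation, in which one is given test functions
$f_1,\ldots,f_k$. The new point is that, after a suitable linear function is
added to all of them, a single coupling of uniform distributions on intervals
passes the test. This replaces Pebody's decomposition, his induction and his
remaining case. The price is that we do not exhibit the coupling of the
$\pi_i$.

Three elementary devices are shared with~\cite{Pebody}: writing a decreasing
distribution as a mixture of uniform ones, changing a tuple one coordinate at
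a time (as in the proof of his Lemma 5), and coupling uniform distributions
through a random ordering (his Lemma 9). We prove all that we use, apart from
the separating hyperplane theorem in $\R^d$.

\section{Best Endpoints}

We begin by comparing decreasing distributions with uniform distributions on
intervals. For $f:[p]\to\R$, let $\E_\pi f=\sum_x\pi(x)f(x)$, and let $f[a,m]$
be the average of $f$ over $\{a,\ldots,m\}$. Put
\[
\mu(f)=\min_{m\in[p]}f[0,m],
\]
and call any $m$ attaining this minimum a \emph{best endpoint} for $f$.

\begin{lem}\label{L:average}
If $m$ is a best endpoint for $f$, if $0\le a\le m$, and if $\pi$ is a
decreasing distribution on $[p]$, then
\[
f[a,m]\le\mu(f)\le\E_\pi f.
\]
\end{lem}

\begin{proof}
The first inequality is an equality for $a=0$. For $a>0$ it holds because
$\mu(f)=f[0,m]$ is an average, with positive weights, of $f[a,m]$ and
$f[0,a-1]$, and $f[0,a-1]\ge\mu(f)$.

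For the second, set $\pi(p)=0$. Then $\pi$ is the mixture of the uniform
distributions on $\{0,\ldots,l\}$, for $l\in[p]$, with the non-negative
weights $(l+1)(\pi(l)-\pi(l+1))$. So $\E_\pi f$ is a weighted average of the
numbers $f[0,l]$.
\end{proof}

Adding a linear function to $f$ moves its best endpoints. We use this to bring
the sum of the best endpoints of several functions just up to, or just past,
$p-1$.

\begin{lem}\label{L:slope}
Given $f_1,\ldots,f_k:[p]\to\R$, there are a real number $\lambda$, best
endpoints $m_i$ for the functions $x\mapsto f_i(x)+\lambda x$, and an index
$j$, such that
\begin{equation}\label{E:window}
\sum_{i\ne j}m_i\;\le\;p-1\;\le\;\sum_i m_i.
\end{equation}
\end{lem}

\begin{proof}
Call $(m_1,\ldots,m_k)\in[p]^k$ \emph{$\lambda$-best} if each $m_i$ is a best
endpoint for $f_i(x)+\lambda x$, that is, if it minimises
$f_i[0,m]+\lambda m/2$. Each of the finitely many tuples is $\lambda$-best for
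a closed set of $\lambda$. Hence the two sets
\begin{align*}
A&=\{\lambda:\text{some $\lambda$-best tuple has sum at most }p-1\},\\
B&=\{\lambda:\text{some $\lambda$-best tuple has sum at least }p-1\}
\end{align*}
are closed, and they cover $\R$. Neither is empty, since $(0,\ldots,0)$ is
$\lambda$-best for large positive $\lambda$, and $(p-1,\ldots,p-1)$ is
$\lambda$-best for large negative $\lambda$. As $\R$ is connected, some
$\lambda$ lies in both.

For this $\lambda$, take $\lambda$-best tuples $u$ and $v$ with
$\sum u_i\le p-1\le\sum v_i$. Let $j\ge1$ be the least index for which
$(v_1,\ldots,v_j,u_{j+1},\ldots,u_k)$ has sum at least $p-1$, and take this
tuple as $(m_1,\ldots,m_k)$. It is $\lambda$-best, and
$u_j+\sum_{i\ne j}m_i\le p-1$ by the choice of $u$ and $j$. This
gives~\eqref{E:window}.
\end{proof}

\section{The Shuffle}

Condition~\eqref{E:window} is what we need for the one coupling that we
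construct.

\begin{lem}\label{L:shuffle}
If $m_1,\ldots,m_k\in[p]$ satisfy~\eqref{E:window} for some $j$, then there
are random variables $X_1,\ldots,X_k$ with sum $p-1$ such that each $X_i$ is
uniform on an interval $\{a_i,\ldots,m_i\}$ with $0\le a_i\le m_i$.
\end{lem}

\begin{proof}
Since $0\le p-1-m_j\le\sum_{i\ne j}m_i$, we can choose integers
$0\le a_i\le m_i$, for $i\ne j$, with sum $p-1-m_j$. Make a deck with
$m_i-a_i$ cards of colour $i$ for each $i\ne j$, add one joker, and shuffle
uniformly. Define
\begin{align*}
X_i&=a_i+(\text{number of cards of colour $i$ above the joker})
   \qquad(i\ne j),\\
X_j&=m_j-(\text{number of cards above the joker}).
\end{align*}
These add up to $p-1$. Among any $d$ fixed cards other than the joker, the
number lying above the joker is uniform on $\{0,\ldots,d\}$. So $X_i$ is
uniform on $\{a_i,\ldots,m_i\}$ for $i\ne j$, and $X_j$ is uniform on
$\{a_j,\ldots,m_j\}$, where
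\[
a_j=m_j-\sum_{i\ne j}(m_i-a_i)=p-1-\sum_{i\ne j}m_i\ge0.\qedhere
\]
\end{proof}

\section{Assembling the Pieces}

Let $T$ be the set of tuples $t\in[p]^k$ with $t_1+\cdots+t_k=p-1$.

\begin{proof}[Proof of Theorem~\ref{T:main}]
The $k$-tuples of marginals of distributions on $T$ form a polytope in
$(\R^p)^k$. Its generating points are the tuples of point masses
$(\delta_{t_1},\ldots,\delta_{t_k})$ for $t\in T$. If $\pi_1,\ldots,\pi_k$ are
not compatible, then $(\pi_1,\ldots,\pi_k)$ lies outside this polytope, and a
separating hyperplane gives functions $f_1,\ldots,f_k:[p]\to\R$ with
\begin{equation}\label{E:separate}
\sum_i f_i(t_i)>\sum_i\E_{\pi_i}f_i\qquad\text{for every }t\in T.
\end{equation}

The means of the $\pi_i$ add up to $p-1$, so adding $\lambda x$ to every
$f_i(x)$ adds $\lambda(p-1)$ to both sides of~\eqref{E:separate}. By
Lemma~\ref{L:slope}, we may therefore assume that the $f_i$ have best
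endpoints $m_i$ satisfying~\eqref{E:window}. Lemma~\ref{L:shuffle} then gives
a random element $(X_1,\ldots,X_k)$ of $T$ with $X_i$ uniform on
$\{a_i,\ldots,m_i\}$. By Lemma~\ref{L:average},
\[
\E\sum_i f_i(X_i)=\sum_i f_i[a_i,m_i]\le\sum_i\E_{\pi_i}f_i,
\]
which contradicts~\eqref{E:separate}.
\end{proof}

Taking $k=3$ and $\pi_1=\pi_2=\pi_3=\psi_{p,3}$ gives the conjecture of
Kleinberg, Sawin and Speyer. We also recover the stronger form that Lov\'asz
and Sauermann use to construct $k$-coloured sum-free
sets~\cite[Theorem 1.4]{LS}.

\begin{cor}
For $p\ge2$ and $k\ge3$, there is a distribution on $T$ that is invariant
under permuting the coordinates, gives positive probability to every point,
and has every marginal equal to $\psi_{p,k}$.
\end{cor}

\begin{proof}
Let $\omega$ be the uniform distribution on $T$. Its marginals all equal one
distribution $\sigma$, which has mean $(p-1)/k$. Since $\psi_{p,k}$ is
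positive and strictly decreasing, for small $\varepsilon>0$ the function
$\pi=(\psi_{p,k}-\varepsilon\sigma)/(1-\varepsilon)$ is a decreasing
distribution on $[p]$, again with mean $(p-1)/k$. By Theorem~\ref{T:main},
some distribution $\tau$ on $T$ has all its marginals equal to $\pi$.
Averaging over permutations, we may take $\tau$ to be symmetric. Then
$(1-\varepsilon)\tau+\varepsilon\omega$ is as required.
\end{proof}

A limiting argument gives the continuous statement. Up to translations, this
is the sufficiency direction of the theorem of Wang and Wang on monotone
densities~\cite[Theorem 3.2]{WW}.

\begin{cor}
If $\nu_1,\ldots,\nu_k$ are distributions on $[0,C]$ with non-increasing
densities, and their means add up to $C$, then they are compatible.
\end{cor}

\begin{proof}
Rescale so that $C=1$, and let $Z_i$ have distribution $\nu_i$. For an integer
$N\ge2k$, the variables $\lfloor NZ_i\rfloor$ have decreasing distributions on
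$[N+1]$, and their means add up to $N-r$ for some $0\le r\le k$. Adjoin one
more decreasing distribution, with mean $r$, obtained by mixing the point mass
at $0$ with the uniform distribution on $\{0,\ldots,2k\}$.

Apply Theorem~\ref{T:main} to these $k+1$ distributions with $p=N+1$, discard
the last variable, and divide by $N$. This gives a random vector in $[0,1]^k$
whose coordinate sum is within $2k/N$ of $1$ and whose $i$th marginal tends
weakly to $\nu_i$ as $N\to\infty$. By compactness, the distributions of these
vectors converge weakly along a subsequence. The limit has marginals $\nu_i$
and coordinate sum $1$.
\end{proof}

\end{document}
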